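# Blocks of the periplectic supergroup: subgroups, $p$-characters and characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marko and Zubkov proved that the periplectic supergroup $P(n)$ has four blocks in characteristic $p>2$. We determine the blocks of every closed subsupergroup of $P(n)$ of full odd dimension: if its even part is $H$, it has exactly $|H\cap\mu_4|$ blocks. This includes all Frobenius kernels and the special periplectic supergroup. We also show that, for $p>2$, the centre of $U(\mathfrak p(n))$ is the $p$-centre and every reduced enveloping algebra of $\mathfrak p(n)$ has one block. Finally, we settle the remaining characteristic: for $p=2$, the supergroup $P(n)$ has $2(n+1)$ blocks.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $n\ge2$ and $G=GL_n$. The periplectic Lie superalgebra is

$$\mathfrak g=\mathfrak p(n)=\left\{\begin{pmatrix}A&B\\ C&-A^t\end{pmatrix}: B\text{ symmetric},\ C\text{ alternating}\right\}=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1 .$$

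The summands consist of the blocks $C$, $A$ and $B$ respectively, so $\mathfrak g_0=\mathfrak{gl}_n$. Put $\mathfrak g'=\mathfrak g_{-1}\oplus\mathfrak{sl}_n\oplus\mathfrak g_1$. The supergroup $P(n)$ has even part $G$ and Lie superalgebra $\mathfrak g$.

Modules are finite-dimensional supermodules, morphisms are even, and $\Pi$ is the parity shift.

### Previously known results

In characteristic zero, $P(n)$ has $2(n+1)$ blocks [BDE+, Theorem 9.1.2], and the centre of $U(\mathfrak g)$ is trivial [Sch].

In positive characteristic, the best result known to me is the theorem of Marko and Zubkov [MZ1]: **for $p>2$, the supergroup $P(n)$ has four blocks.**

There is related work in odd characteristic. Barbier, Cox and De Visscher [BCD] found the blocks of the periplectic Brauer algebra. Ren, Shu, Yang and Zhang [RSYZ] proved that the baby Verma modules of $\mathfrak g$ are simple for regular semisimple and regular nilpotent $p$-characters. Zhang [Z] studied the centre of a quotient of the restricted enveloping algebra, and Ren [R] studied representations for $n=3$. Shibata's recent results on typical blocks and Frobenius kernels [Sh] require a symmetric set of odd roots, which excludes $P(n)$.

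### New results

Let $H_0$ be the first Frobenius kernel of $SL_n$. For $p>2$, the closed subsupergroups of $P(n)$ of full odd dimension $n^2$ correspond, by taking even parts, to the closed subgroup schemes $H$ with $H_0\subseteq H\subseteq G$ (see §2). Write $P_H$ for the subsupergroup with even part $H$. The group scheme $H$ need not be reduced, connected or reductive.

Regard $\mu_4$ as a group of scalar matrices, and put

$$C_H=\{(\zeta,\zeta^2):\zeta\in H\cap\mu_4\}\subseteq H\times\{\pm1\}.$$

The group $H\times\{\pm1\}$ acts on every $P_H$-module, with $-1$ in the second factor acting as the parity operator.

**Theorem A.** *Let $p>2$ and $H_0\subseteq H\subseteq G$. Two simple $P_H$-modules lie in the same block if and only if $C_H$ acts on them by the same character. Every character occurs, so $P_H$ has exactly $|H\cap\mu_4|$ blocks.*

The case $H=G$ is the theorem of Marko and Zubkov. In the following examples, $G_r$ is the $r$-th Frobenius kernel for any $r\ge1$, $T$ is the diagonal torus, and $q$ is a power of $p$.

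| $H$ | $P_H$ | Number of blocks |
|---|---|---|
| $G$ | $P(n)$ | $4$ |
| $G_r$ | Frobenius kernel $P(n)_r$ | $1$ |
| $G_rT$ | Frobenius thickening $P(n)_rT$ | $4$ |
| $SL_n$ | special periplectic supergroup | $\gcd(4,n)$ |
| $G_r\cdot GL_n(\mathbb F_q)$ | $P(n)_r\rtimes GL_n(\mathbb F_q)$ | $\gcd(4,q-1)$ |

The second theorem covers all finite-dimensional $\mathfrak g$-modules, whether or not they come from a supergroup. The $p$-centre $\mathcal Z\subseteq U(\mathfrak g)$ is generated by the elements $x^p-x^{[p]}$ with $x\in\mathfrak g_0$. For $\chi\in\mathfrak g_0^*$, the reduced enveloping algebra $U_\chi(\mathfrak g)$ is obtained by imposing $x^p-x^{[p]}=\chi(x)^p$.

**Theorem B.** *Let $p>2$.*

1. *The centre and the supercentre of $U(\mathfrak g)$ both equal $\mathcal Z$.*
2. *For every $\chi\in\mathfrak{gl}_n^*$, the category of $U_\chi(\mathfrak g)$-modules has one block. The same holds for $U_\chi(\mathfrak g')$ and every $\chi\in\mathfrak{sl}_n^*$.*

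*Consequently, two simple $\mathfrak g$-modules lie in the same block if and only if they have the same $p$-character.*

The third theorem treats the characteristic excluded in [MZ1]. For a dominant weight $\lambda\in\mathbb Z^n$, let $L(\lambda)$ be the simple $P(n)$-module generated by an even vector of weight $\lambda$ that is highest for $G$ and killed by $\mathfrak g_1$. For any $\lambda\in\mathbb Z^n$, put

$$|\lambda|=\sum_i\lambda_i,\qquad \nu(\lambda)=\#\{i:\lambda_i+n-i\text{ is odd}\}.$$

**Theorem C.** *Let $p=2$. The modules $\Pi^sL(\lambda)$ and $\Pi^{s'}L(\mu)$ lie in the same block if and only if*

$$\nu(\lambda)=\nu(\mu)\qquad\text{and}\qquad|\lambda|+2s\equiv|\mu|+2s'\pmod4 .$$

*Thus $P(n)$ has exactly $2(n+1)$ blocks.*

In characteristic two, $P(n)$ means the reduction of the standard integral form, as specified in §2.

### Method

We first treat regular semisimple $p$-characters, where the projective modules can be written down. Specialization then gives Theorem B. Theorem A follows by Clifford theory and a Koszul complex. Theorem C needs a separate argument with odd reflections.

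No result of [MZ1] is used. The idea of linking $\lambda$ to $\lambda+2\varepsilon_i$ by comparing two kinds of induced modules appears in [CC] and [MZ1].

## 2. Preliminaries

### Notation

Let $X=\bigoplus_i\mathbb Z\varepsilon_i$ be the character group of $T$. Let $\mathfrak t\subset\mathfrak b$ be the diagonal and upper triangular subalgebras of $\mathfrak g_0$. Put

$$N=\binom n2,\qquad \varepsilon_I=\sum_{i\in I}\varepsilon_i,\qquad \delta=\varepsilon_1+\dots+\varepsilon_n,\qquad \operatorname{ht}\lambda=\sum_i(n+1-i)\lambda_i .$$

The height is positive on the roots of $\mathfrak b+\mathfrak g_1$.

An element $g\in G$ acts on $\mathfrak g_1$ by $B\mapsto gBg^t$. The roots of $\mathfrak g_1$ are $\varepsilon_i+\varepsilon_j$ for $i\le j$. Those of $\mathfrak g_{-1}$ are $-\varepsilon_i-\varepsilon_j$ for $i<j$.

The bracket $\mathfrak g_1\times\mathfrak g_{-1}\to\mathfrak{gl}_n$ is $(B,C)\mapsto BC$, and its image spans $\mathfrak{sl}_n$. For $i<j$, the root vectors $x_{ij}=E_{ij}+E_{ji}\in\mathfrak g_1$ and $y_{ij}=E_{ji}-E_{ij}\in\mathfrak g_{-1}$ satisfy

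$$[x_{ij},y_{ij}]=E_{ii}-E_{jj}.$$

Enveloping algebras include the relations $x^2=0$ for $x\in\mathfrak g_1\cup\mathfrak g_{-1}$. These are automatic for $p>2$. In every characteristic, $U(\mathfrak g)$ is the reduction of its integral form, and the PBW theorem gives

$$U(\mathfrak g)=\Lambda(\mathfrak g_{\mp1})\otimes U(\mathfrak g_0)\otimes\Lambda(\mathfrak g_{\pm1}).$$

### The categories

For $p>2$, algebraic supergroups are equivalent to Harish-Chandra pairs [M, Theorem 29]. A subpair of $(G,\mathfrak g)$ with full odd part is given by a closed subgroup scheme $H$ with $\operatorname{Lie}H\supseteq[\mathfrak g_1,\mathfrak g_{-1}]=\mathfrak{sl}_n$. This condition is equivalent to $H\supseteq H_0$.

A **$P_H$-module** is therefore a $\mathbb Z/2$-graded $H$-module $M$ with $H$-equivariant odd actions of $\mathfrak g_{\pm1}$. Together with the derived action of $\operatorname{Lie}H$, these must make $M$ a module over $U(\mathfrak g_{-1}\oplus\operatorname{Lie}H\oplus\mathfrak g_1)$. For $p=2$ and $H=G$, we take this as the definition of a $P(n)$-module.

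We also use graded $U_\chi(\mathfrak g)$-modules. Suppose that $\chi$ vanishes on $E_{ij}$ for all $i\ne j$. Fix $a\in\mathfrak t^*=k^n$ with $a_i^p-a_i=\chi(E_{ii})^p$, taking $a=0$ if $\chi=0$. A **graded module** is a $U_\chi(\mathfrak g)$-module with an $X$-grading, compatible with parity and with the root grading of $\mathfrak g$, such that $\mathfrak t$ acts in degree $\lambda$ by $a+\lambda$. The same definition applies to $\mathfrak g_0$. Let

$$Z(\lambda)=U_\chi(\mathfrak g_0)\otimes_{U_\chi(\mathfrak b)}k_{a+\lambda}$$

be the baby Verma module of $\mathfrak g_0$, with even generator in degree $\lambda$.

In each category, write $L\sim L'$ if the simple modules $L,L'$ are *linked*, meaning that they lie in the same block. This equivalence relation is generated by nonsplit extensions. Each category is the direct sum of its blocks. Hence the composition factors of an indecomposable module are linked, and all Yoneda Ext groups between different blocks vanish.

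### Kac modules

In any of these categories, let $M$ be a module for the even part. Letting $\mathfrak g_1$ act by zero and inducing gives the *thin Kac module*

$$K(M)=\Lambda(\mathfrak g_{-1})\otimes M.$$

Letting $\mathfrak g_{-1}$ act by zero and inducing gives the *thick Kac module*

$$\Delta(M)=\Lambda(\mathfrak g_1)\otimes M.$$

Both functors are exact.

**Lemma 2.1.** *Let $M$ be simple. Every proper submodule of $K(M)$ lies in $\mathfrak g_{-1}K(M)$, and every nonzero submodule contains $\Lambda^{\rm top}(\mathfrak g_{-1})\otimes M$. In particular, $K(M)$ has simple head and simple socle. Every simple module is the head of $K(M)$ for a simple $M$ that is unique up to isomorphism.*

*The same statements hold for $\Delta$, with $\mathfrak g_1$ in place of $\mathfrak g_{-1}$.*

*Proof.* A submodule not contained in $\mathfrak g_{-1}K(M)$ maps onto $K(M)/\mathfrak g_{-1}K(M)=M$. It equals $K(M)$ by Nakayama's lemma for $\Lambda(\mathfrak g_{-1})$.

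A nonzero submodule has nonzero $\mathfrak g_{-1}$-invariants. These lie in $\Lambda^{\rm top}(\mathfrak g_{-1})\otimes M$, which is simple for the even part.

If $L$ is simple, any simple submodule $M\subseteq L^{\mathfrak g_1}$ for the even part gives a surjection $K(M)\to L$. By the first assertion, $M\cong L/\mathfrak g_{-1}L$. The proof for $\Delta$ is the same. ∎

Graded modules and $P(n)$-modules have characters in $\mathbb Z[X][\pi]/(\pi^2-1)$, where $\pi$ records parity. Since $1+\pi e^\alpha=\pi e^\alpha(1+\pi e^{-\alpha})$ and $\sum_{i<j}(\varepsilon_i+\varepsilon_j)=(n-1)\delta$, we have

$$\operatorname{ch}\Delta(M)=\pi^Ne^{(n-1)\delta}\prod_{i=1}^n(1+\pi e^{2\varepsilon_i})\cdot\operatorname{ch}K(M).\tag{2.1}$$

## 3. Proof of Theorem B

Assume $p>2$. Let $\mathcal A=U(\mathfrak g)\rtimes\langle\sigma\rangle$, where $\sigma^2=1$ and conjugation by $\sigma$ is the parity automorphism. Ordinary $\mathcal A$-modules are the same as $\mathfrak g$-supermodules.

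The ring $\mathcal Z$ is a polynomial ring on the elements $E_{ij}^p-E_{ij}^{[p]}$. It is central in $\mathcal A$, and $\mathcal A$ has a finite $\mathcal Z$-basis containing $1$. Let $\mathfrak m_\chi\subset\mathcal Z$ be the maximal ideal defined by $\chi$, and put

$$\mathcal A_\chi=\mathcal A/\mathfrak m_\chi\mathcal A=U_\chi(\mathfrak g)\rtimes\langle\sigma\rangle .$$

Call $\chi$ *regular semisimple* if the trace form identifies it with a matrix having distinct eigenvalues.

**Proposition 3.1.** *If $\chi$ is regular semisimple, then the centre of $\mathcal A_\chi$ is $k$. Moreover, $U_\chi(\mathfrak g)$ has no nonzero odd element that is central or supercentral.*

*Proof.* After conjugating by $G(k)$, we may assume that $\chi$ is diagonal. Then $a_i-a_j\notin\mathbb F_p$ for $i\ne j$. We use two known facts.

* The algebra $U_\chi(\mathfrak g_0)$ is semisimple. Its simple modules are the pairwise nonisomorphic $Z(\lambda)$ for $\lambda\in X/pX$ [FP, §3].
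* If $v$ is a highest weight vector for $\mathfrak b+\mathfrak g_1$, of weight $b\in\mathfrak t^*$, then
$$\prod_{i<j}x_{ij}\prod_{i<j}y_{ij}\;v=\pm\prod_{i<j}(b_i-b_j+j-i-1)\,v.$$
This is [Se, Lemma 3.1]. It is an identity in the integral form, so it holds in characteristic $p$.

*Simple modules.* For $b=a+\lambda$ the displayed scalar is nonzero. By Lemma 2.1, every nonzero submodule of $K_\lambda:=K(Z(\lambda))$ therefore contains the generator. Thus $K_\lambda$ is simple, as observed in [RSYZ].

By Lemma 2.1 again, the simple $\mathcal A_\chi$-modules are the pairwise nonisomorphic modules

$$\Pi^sK_\lambda,\qquad (s,\lambda)\in\mathbb Z/2\times X/pX.$$

*Projective modules.* Put $\mathfrak q=\mathfrak g_0+\mathfrak g_{-1}$. The restriction of $K_\lambda$ to $U_\chi(\mathfrak q)$ is induced from the semisimple algebra $U_\chi(\mathfrak g_0)$, so it is projective. By induction on length, every module is projective over $U_\chi(\mathfrak q)$. Every short exact sequence of modules therefore splits over $U_\chi(\mathfrak q)$.

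It follows that $\operatorname{Hom}_{\mathfrak g}(\Delta(M),-)=\operatorname{Hom}_{\mathfrak q}(M,-)$ is exact. By Lemma 2.1, the indecomposable projective $\mathcal A_\chi$-modules are the modules $\Pi^sD_\lambda$, where

$$D_\lambda=\Pi^N\Delta\big(Z(\lambda-(n-1)\delta)\big).$$

*Their composition factors.* In a nonzero graded module, a homogeneous vector of maximal height generates a copy of some $\Pi^sK_\mu$. Hence $D_\lambda$ has a graded filtration with factors of this form.

The characters $\pi^s\operatorname{ch}K_\mu$, for $s\in\mathbb Z/2$ and $\mu\in X$, are linearly independent, because their terms of maximal height are the distinct monomials $\pi^se^\mu$. By (2.1), the composition factors of $D_\lambda$ are therefore

$$\Pi^{|I|}K_{\lambda+2\varepsilon_I},\qquad I\subseteq\{1,\dots,n\}.\tag{3.1}$$

Since $p$ is odd, the weights $\lambda+2\varepsilon_I$ are distinct modulo $p$. So $D_\lambda$ is multiplicity free, and it has no composition factor in common with $\Pi D_\lambda$. In the ungraded category we obtain

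$$\operatorname{End}(D_\lambda)=k,\qquad\operatorname{Hom}(D_\lambda,\Pi D_\lambda)=0.$$

*The centre.* A central element $z\in\mathcal A_\chi$ acts by a scalar on each indecomposable projective. Let $c(s,\lambda)$ be its scalar on $\Pi^sK_\lambda$. By (3.1),

$$c(s,\lambda)=c(s+1,\lambda+2\varepsilon_i).$$

The elements $(1,2\varepsilon_i)$ generate $\mathbb Z/2\times X/pX$, since $p\cdot(1,2\varepsilon_i)=(1,0)$ and $2$ is invertible modulo $p$. Thus $c$ is constant. So $z$ acts by a scalar on the regular module, and $z\in k$.

Finally, let $z\in U_\chi(\mathfrak g)$ be odd and either central or supercentral. Then $z$ or $z\sigma$, respectively, defines a morphism $D\to\Pi D$ for each indecomposable projective $D$. These morphisms vanish, so $z=0$. ∎

**Proof of Theorem B(1).** Let $z$ be central in $\mathcal A$, and expand it in a $\mathcal Z$-basis containing $1$. By Proposition 3.1, each coefficient other than that of $1$ vanishes at every regular semisimple $\chi$. Such $\chi$ are dense, so these coefficients are zero. Hence

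$$\operatorname{centre}(\mathcal A)=\mathcal Z.\tag{3.2}$$

An even central element of $U(\mathfrak g)$ is central in $\mathcal A$, so it lies in $\mathcal Z$. An odd central or supercentral element is zero by the same density argument. ∎

**Proof of Theorem B(2).** We use the idempotent lifting argument behind Müller's theorem, which Brown and Gordon [BG] applied to reductive Lie algebras.

Fix any $\chi$. Let $R$ be the $\mathfrak m_\chi$-adic completion of $\mathcal Z$, and put $\widehat{\mathcal A}=R\otimes_{\mathcal Z}\mathcal A$. The centre of $\mathcal A$ is the kernel of the $\mathcal Z$-linear map given by commutators with a finite basis. By flatness and (3.2), the centre of $\widehat{\mathcal A}$ is the local ring $R$.

Let $\bar e$ be a central idempotent of $\mathcal A_\chi$. By completeness, it lifts to an idempotent $e\in\widehat{\mathcal A}$. The $R$-modules $e\widehat{\mathcal A}(1-e)$ and $(1-e)\widehat{\mathcal A}e$ are direct summands of $\widehat{\mathcal A}$, and their reductions modulo $\mathfrak m_\chi$ vanish. They are zero by Nakayama's lemma. Thus $e$ is central, so $e\in\{0,1\}$. This proves that $\mathcal A_\chi$ has one block.

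Now let $\chi'\in\mathfrak{sl}_n^*$, and extend it to $\chi\in\mathfrak{gl}_n^*$. By PBW, $\mathcal A'=U_{\chi'}(\mathfrak g')\rtimes\langle\sigma\rangle$ is a subalgebra of $\mathcal A_\chi$. It is stable under the derivation $\partial=\operatorname{ad}E_{11}$.

If $e$ is a central idempotent of $\mathcal A'$, differentiating $e^2=e$ gives $(1-2e)\partial e=0$. Since $(1-2e)^2=1$, we get $\partial e=0$. As $\mathcal A'$ and $E_{11}$ generate $\mathcal A_\chi$, the idempotent $e$ is central in $\mathcal A_\chi$. Hence $e\in\{0,1\}$.

The last assertion of Theorem B follows because $\mathcal Z$ separates different $p$-characters. ∎

## 4. Proof of Theorem A

Assume $p>2$. A scalar matrix $\zeta\in\mu_4$ acts on $\mathfrak g_{\pm1}$ by $\zeta^{\pm2}=\zeta^2$. So $C_H$ centralizes both $H\times\{\pm1\}$ and $\mathfrak g_{\pm1}$. Every $P_H$-module therefore decomposes naturally according to the characters of $C_H$.

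The element $(\zeta,\zeta^2)$ acts on the natural module $k^{n|n}$ by the scalar $\zeta$. Tensor powers of that module realize all characters of $C_H$. It remains to link any two simple modules with the same character.

Put

$$Q=(H/H_0)\times\{\pm1\}.$$

We identify ordinary $Q$-modules with the $P_H$-modules on which $\mathfrak g'$ acts by zero.

**Lemma 4.1.** *Every block of $P_H$ contains a simple $Q$-module.*

*Proof.* Every $P_H$-module restricts to the restricted enveloping algebra $u=U_0(\mathfrak g')$. Let $L$ be a simple module in a block $\mathcal B$.

We first show that $L|_u$ is semisimple. The Jacobson radical $J$ of $u$ is stable under $\sigma$ and $G(k)$. Since $G$ is reduced, $J$ is a $G$-submodule, and hence an $H$-submodule. So $JL$ is a $P_H$-submodule of $L$. It is proper because $J$ is nilpotent, so $JL=0$. Thus $L$ is a module over the semisimple algebra $(u/J)\rtimes\langle\sigma\rangle$.

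Next, let $\mathrm{St}$ be the first Steinberg module of $G$. It is projective over $U_0(\mathfrak{sl}_n)$ [J, II.10.2]. The $P(n)$-module $Y=U(\mathfrak g)\otimes_{U(\mathfrak g_0)}\mathrm{St}$ restricts to $u\otimes_{U_0(\mathfrak{sl}_n)}\mathrm{St}$, so it is projective over $u$.

Since $u$ is a finite-dimensional Hopf superalgebra, $L\otimes Y\otimes Y^*$ is both projective and injective over $u$. It has $L$ as a submodule and as a quotient. Its component $M$ in $\mathcal B$ has all these properties too. Consequently, for every composition factor $S$ of $L|_u$, the injective hull and the projective cover of $S$ are summands of $M|_u$.

Let $\Sigma$ be the set of simple $u$-modules that occur as composition factors of objects of $\mathcal B$. We have shown that if $S\in\Sigma$, and $S'$ has a nonsplit extension with $S$ in either order, then $S'\in\Sigma$. By Theorem B(2), $\Sigma$ contains the trivial module.

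Thus some simple $L\in\mathcal B$ has $L^{\mathfrak g'}\ne0$. This subspace is a $P_H$-submodule, so it equals $L$. ∎

In the next lemma, $S^j(\mathfrak g_1^*)$ is the space of ordinary homogeneous polynomials of degree $j$ on symmetric matrices, placed in parity $j$.

**Lemma 4.2.** *Let $W,W'$ be simple $Q$-modules. If*

$$\operatorname{Hom}_{H\times\{\pm1\}}\big(W',S^j(\mathfrak g_1^*)\otimes W\big)\ne0$$

*for some $j$, then $W\sim W'$ as $P_H$-modules.*

*Proof.* Let $P_H^+$ be the subsupergroup with even part $H$ and odd part $\mathfrak g_1$. Consider the Koszul resolution $F_\bullet\to W'$, with

$$F_i=\Lambda(\mathfrak g_1)\otimes S^i(\mathfrak g_1^*)^*\otimes W'.$$

It is obtained by dualizing the Koszul complex of the polynomial ring $S(\mathfrak g_1^*)$, so it is exact in every characteristic. It is a complex of $P_H^+$-modules, its terms are free over $\Lambda(\mathfrak g_1)$, and $dF_{i+1}\subseteq\mathfrak g_1F_i$.

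The hypothesis gives a nonzero $P_H^+$-morphism $F_j\to W$ that kills $\mathfrak g_1F_j$. It is a cocycle, so it defines a class in $\operatorname{Ext}^j_{P_H^+}(W',W)$. The complex $\operatorname{Hom}_{\Lambda(\mathfrak g_1)}(F_\bullet,W)$ has zero differential. Hence this class is nonzero, even after restriction to $\Lambda(\mathfrak g_1)$.

The induction functor $M\mapsto\Lambda(\mathfrak g_{-1})\otimes M$ from $P_H^+$ to $P_H$ is exact and left adjoint to restriction. Therefore

$$\operatorname{Ext}^j_{P_H}(K(W'),W)\cong\operatorname{Ext}^j_{P_H^+}(W',W)\ne0.$$

The module $K(W')$ has $W'$ as a quotient, and it is indecomposable by Lemma 2.1. So $W'\sim W$. ∎

We apply this to two spaces of polynomials. Let $E_1\subseteq S^p(\mathfrak g_1^*)$ be spanned by the $p$-th powers of linear forms, and let $E_2\subseteq S^n(\mathfrak g_1^*)$ be spanned by the determinant. Put $E=E_1\oplus E_2$.

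**Lemma 4.3.** *The scheme-theoretic kernel of the action of $H\times\{\pm1\}$ on $E$ is $H_0\times C_H$.*

*Proof.* First take $H=G$, and work with points over an arbitrary commutative $k$-algebra. The module $E_1$ is the Frobenius twist of $\mathfrak g_1^*$, in odd parity. So $(g,\eta)$ acts trivially on $E_1$ exactly when $c=\operatorname{Fr}(g)$ satisfies

$$cBc^t=\eta B\qquad\text{for all symmetric }B.$$

Taking $B$ to be the identity gives $c^t=\eta c^{-1}$. Then $c$ commutes with all symmetric matrices, so $c$ is a scalar with $c^2=\eta$. Conversely, any such scalar satisfies the condition. Frobenius is an automorphism of $\mu_4$ and is the identity on $\mu_2$. Hence the kernel on $E_1$ is $G_1\times C_G$.

On $E_2$, the point $(g,\eta)$ acts by $\det(g)^{-2}\eta^n$. This character is trivial on $C_G$. Its kernel on $G_1$ is $H_0$, because $\det(G_1)=\mu_p$ and $p$ is odd.

So the kernel in $G\times\{\pm1\}$ is $H_0\times C_G$. Since $H\supseteq H_0$, its intersection with $H\times\{\pm1\}$ is $H_0\times C_H$. ∎

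**Completion of the proof.** By Lemma 4.3, $E$ is a faithful module for $Q/C_H$.

We claim that, for a simple $Q$-module $W$, every composition factor of $E\otimes W$ or $E^*\otimes W$ is linked to $W$. Each indecomposable summand of these modules lies in one block of $P_H$ and has a simple submodule. So it suffices to consider simple submodules $W'$.

If $W'\subseteq E\otimes W$, apply Lemma 4.2 with $j=p$ or $j=n$. This proves the claim for $E$. If $W'\subseteq E^*\otimes W$, then $W$ is a quotient of $E\otimes W'$, and the claim for $E$ applies.

By induction, every composition factor of $E^{\otimes l}\otimes(E^*)^{\otimes m}\otimes W$ is linked to $W$.

Now let $W,W'$ be simple $Q$-modules with the same $C_H$-character. Then $W'\otimes W^*$ is a $Q/C_H$-module. Every representation of an affine group scheme with a faithful representation $E$ is a subquotient of a direct sum of modules $E^{\otimes l}\otimes(E^*)^{\otimes m}$ [W, §3.5]. Since $W'$ is a quotient of $(W'\otimes W^*)\otimes W$, we conclude that $W'\sim W$.

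Together with Lemma 4.1, this proves Theorem A. ∎

**Remark.** Theorem A holds over any field of odd characteristic. The decomposition by characters of the diagonalizable group $C_H$ is defined over the ground field. Any further decomposition of the coalgebra whose comodules are the $P_H$-modules would persist over the algebraic closure.

## 5. Proof of Theorem C

Assume $p=2$. Write $L_0(\lambda)$ for the simple $G$-module of highest weight $\lambda$, in even parity. Then $L(\lambda)$ is the head of $K(L_0(\lambda))$.

In any $P(n)$-module, the vectors of weight $\mu$ and parity $s$ with a fixed value of $|\mu|+2s\bmod4$ span a submodule. So this residue is constant on blocks. We show next that $\nu$ is constant on blocks, and then that the two invariants suffice.

### 5.1. A linkage principle

In §§5.1 and 5.2 we ignore parity shifts and set $\pi=1$. We use graded modules with $\chi=0$. Every $P(n)$-module restricts to such a module.

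For $\lambda\in X$, let $\widehat L_0(\lambda)$ be the head of $Z(\lambda)$, and let $\widehat L(\lambda)$ be the head of $K(\widehat L_0(\lambda))$. These are the simple graded modules for $\mathfrak g_0$ and $\mathfrak g$ respectively. Each has the one-dimensional highest weight space of weight $\lambda$, so characters determine composition factors.

Say that a graded module has **type $v$** if the highest weight $\mu$ of each of its composition factors satisfies $\nu(\mu)=v$. Shifting the grading by an element of $2X$ preserves the type.

The classical Capelli determinant is defined over $\mathbb Z$. It gives a polynomial in $z$ with coefficients in $U(\mathfrak g_0)^G$, which acts on a highest weight module of weight $\lambda$ by

$$\prod_i(z+\lambda_i+n-i)=z^{\,n-\nu(\lambda)}(z+1)^{\nu(\lambda)}.$$

Hence $Z(\lambda)$ has type $\nu(\lambda)$. So does every indecomposable $G$-module having $L_0(\lambda)$ as a composition factor.

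**Proposition 5.1.** *If a graded $\mathfrak g_0$-module $M$ has type $v$, then $K(M)$ has type $v$.*

The proof adapts Doty's method [Dot], which was used for $GL(m|n)$ in [MZ2].

*Proof.* By exactness, it suffices to show that $K(Z(\lambda))$ has type $\nu(\lambda)$. We prove the following statement.

> $(*)$ Every composition factor of $K(Z(\lambda))$ other than $\widehat L(\lambda)$ occurs in some $K(Z(\lambda'))$ with $\operatorname{ht}\lambda'<\operatorname{ht}\lambda$ and $\nu(\lambda')=\nu(\lambda)$.

For a composition factor $\widehat L(\mu)$, the equality $\nu(\mu)=\nu(\lambda)$ then follows by induction on the nonnegative integer $\operatorname{ht}\lambda-\operatorname{ht}\mu$.

*A chain of subalgebras.* Define a linear function by $w(\varepsilon_i)=2^{n-i}$. List the roots $\beta_1,\dots,\beta_r$ of $\mathfrak g_1$ in increasing order of $w$:

$$2\varepsilon_n,\quad\varepsilon_{n-1}+\varepsilon_n,\quad2\varepsilon_{n-1},\quad\varepsilon_{n-2}+\varepsilon_n,\quad\varepsilon_{n-2}+\varepsilon_{n-1},\quad2\varepsilon_{n-2},\quad\dots$$

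For $0\le m\le r$, let $\mathfrak b_m$ be the sum of $\mathfrak b$, the root spaces of $\beta_l$ for $l>m$, and the root spaces of $-\beta_l$ for those $l\le m$ for which $-\beta_l$ is a root.

This is the nonnegative part of $\mathfrak g$ for the grading $\gamma\mapsto w(\gamma)-c|\gamma|/2$, where $c$ separates the first $m$ values $w(\beta_l)$ from the others. So it is a subalgebra. Taking $c=w(\beta_m)$ shows that $\mathfrak q_m=\mathfrak b_{m-1}+\mathfrak b_m$ is also a subalgebra. Its root spaces other than those of $\pm\beta_m$ span an ideal $\mathfrak n_m$.

Define

$$M_m(\mu)=U_0(\mathfrak g)\otimes_{U_0(\mathfrak b_m)}k_{\mu-\beta_1-\dots-\beta_m}.$$

Then $M_0(\mu)=K(Z(\mu))$ and $M_r(\mu)=\Delta(Z(\mu-(n+1)\delta))$. By PBW,

$$\operatorname{ch}M_m(\mu)=\operatorname{ch}K(Z(\mu))\prod_{i\,:\,2\varepsilon_i\in\{\beta_1,\dots,\beta_m\}}(1+e^{-2\varepsilon_i}).$$

So every composition factor of $M_m(\mu)$ occurs in some $K(Z(\mu-2\varepsilon_I))$.

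Call a module *lower* if each of its composition factors occurs in some $K(Z(\lambda'))$ with $\lambda'$ as in $(*)$. We have shown that

$$M_m(\mu)\text{ is lower whenever }\operatorname{ht}\mu<\operatorname{ht}\lambda\text{ and }\nu(\mu)=\nu(\lambda).\tag{5.1}$$

*Maps with lower kernels.* Let $v_m$ be the generator of $M_m(\lambda)$, and let $x_m$ be the standard root vector of weight $\beta_m$. The vector $x_mv_m$ is killed by $x_m$ and by $\mathfrak n_m$. Hence there is a homomorphism

$$f_m:M_{m-1}(\lambda)\to M_m(\lambda),\qquad v_{m-1}\mapsto x_mv_m.$$

It is obtained by applying the exact functor $U_0(\mathfrak g)\otimes_{U_0(\mathfrak q_m)}-$ to the corresponding map between modules induced only up to $\mathfrak q_m$.

If $\beta_m=2\varepsilon_i$, then $\mathfrak q_m=\mathfrak b_{m-1}$. The map over $\mathfrak q_m$ is nonzero and has one-dimensional source. So $f_m$ is injective.

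Suppose that $\beta_m=\varepsilon_i+\varepsilon_j$ with $i<j$. The two $\mathfrak q_m$-modules have bases $\{v_{m-1},y_{ij}v_{m-1}\}$ and $\{v_m,x_{ij}v_m\}$. In $\beta_1+\dots+\beta_m$, the coefficient of $\varepsilon_i$ is $n-j+1$ and that of $\varepsilon_j$ is $n-i+2$. Therefore

$$f_m(y_{ij}v_{m-1})=(E_{ii}-E_{jj})v_m=(\lambda_i-\lambda_j+j-i+1)\,v_m.$$

If this scalar is nonzero, then $f_m$ is an isomorphism.

If it is zero, then $\lambda_i+n-i$ and $\lambda_j+n-j$ have opposite parities. Subtracting $\beta_m$ exchanges these parities, so $\nu(\lambda-\beta_m)=\nu(\lambda)$. The kernel of $f_m$ is induced from the one-dimensional $\mathfrak q_m$-module spanned by $y_{ij}v_{m-1}$. It is therefore a quotient of $M_{m-1}(\lambda-\beta_m)$, and it is lower by (5.1).

Finally, consider the surjection

$$f_{r+1}:M_r(\lambda)\to\Delta\big(\widehat L_0(\lambda-(n+1)\delta)\big).$$

We have $Z(\lambda-(n+1)\delta)=Z(\lambda)\otimes\det^{-n-1}$, and $Z(\lambda)$ has type $\nu(\lambda)$. So $\ker f_{r+1}$ is filtered by modules $\Delta(\widehat L_0(\mu-(n+1)\delta))$ with $\operatorname{ht}\mu<\operatorname{ht}\lambda$ and $\nu(\mu)=\nu(\lambda)$. Each is a quotient of $M_r(\mu)$. This kernel is therefore lower too.

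*The composite.* The map $f=f_{r+1}\cdots f_1$ has lower kernel, because each factor does. It sends $v_0$ to the nonzero vector $x_1\cdots x_rf_{r+1}(v_r)$. By Lemma 2.1, this vector lies in the simple socle of the target. So the image of $f$ is a simple quotient of $K(Z(\lambda))$, namely $\widehat L(\lambda)$. This proves $(*)$. ∎

### 5.2. The invariant $\nu$ is constant on blocks

By Proposition 5.1, the restriction of $L(\lambda)$ has type $\nu(\lambda)$. Let

$$0\to L'\to Y\to L\to0$$

be a nonsplit extension of simple $P(n)$-modules. It suffices to show that $Y$ has a single type.

Grade modules by the degree $|\mu|$ of their weights, and let $Y_d$ be the nonzero component of largest degree. It is a $G$-module killed by $\mathfrak g_1$.

Suppose first that $L_d\ne0$. Choose an indecomposable $G$-summand $M$ of $Y_d$ with nonzero image in $L$. Since the extension does not split, $M$ generates $Y$. So $Y$ is a quotient of $K(M)$, which has a single type by Proposition 5.1.

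Suppose instead that $L_d=0$. Then $Y_d$ is the top component of $L'$, which is a simple $G$-module. The lowest component $(Y_d)^*$ of $Y^*$ is not contained in $L^*$, so it generates $Y^*$. Hence $Y$ embeds in $\Delta((Y_d)^*)^*$. The character of this module is

$$\operatorname{ch}Y_d\prod_{i\le j}(1+e^{-\varepsilon_i-\varepsilon_j})=\sum_Ie^{-2\varepsilon_I}\operatorname{ch}K(Y_d).$$

Again Proposition 5.1 shows that it has a single type.

### 5.3. The two invariants suffice

We now keep track of parity. Let $V$ be the natural $G$-module, let $(1)$ denote the Frobenius twist, and put $\rho=(n-1,\dots,1,0)$. We use two kinds of links, both of which are preserved by $\Pi$.

**(a)** *If $L_0(\lambda)$ and $L_0(\mu)$ lie in the same block of $G$, then $L(\lambda)\sim L(\mu)$.*

Indeed, an indecomposable $G$-module $M$ is the top degree component of $K(M)$ and generates it. So $\operatorname{End}K(M)=\operatorname{End}_GM$, and $K(M)$ is indecomposable. Apply this to nonsplit extensions of simple $G$-modules.

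**(b)** *If $L_0(\mu)$ is a composition factor of $L_0(\lambda)\otimes V^{(1)}$, then $L(\lambda)\sim\Pi L(\mu)$. In particular, $L(\lambda)\sim\Pi L(\lambda+2\varepsilon_1)$.*

Indeed, $\Pi^N\Delta(L_0(\lambda)\otimes\det^{1-n})$ is indecomposable by Lemma 2.1. By (2.1), its character is

$$\sum_{j=0}^n\pi^j\operatorname{ch}K\big(L_0(\lambda)\otimes(\Lambda^jV)^{(1)}\big).$$

Characters of simple $P(n)$-modules are linearly independent, by highest weights. The terms $j=0$ and $j=1$ therefore show that both $L(\lambda)$ and $\Pi L(\mu)$ are composition factors.

Now suppose that $\Pi^sL(\lambda)$ and $\Pi^{s'}L(\mu)$ have the same two invariants, and put $v=\nu(\lambda)$.

*Case $0<v<n$.* We have $|\lambda|\equiv|\mu|\pmod2$. By (b), we may assume that $|\lambda|=|\mu|$, and then $s=s'$. Since $\nu(\lambda)=\nu(\mu)$,

$$\mu+\rho\in S_n(\lambda+\rho)+2\mathbb Z\Phi,$$

where $\mathbb Z\Phi$ is the root lattice of $G$. Moreover, two coordinates of $\lambda+\rho$ have odd difference.

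Donkin's theorem ([Don]; [J, II.7.2]) says that, if some difference of coordinates of $\lambda+\rho$ is prime to $p$, the $G$-block of $\lambda$ consists of all dominant $\mu$ with $\mu+\rho\in S_n(\lambda+\rho)+p\mathbb Z\Phi$. So (a) gives the required link.

*Case $v\in\{0,n\}$.* Put $\kappa=\rho$ if $v=0$, and $\kappa=\rho+\delta$ if $v=n$. The dominant weights with $\nu=v$ are exactly the weights $\kappa+2\gamma$ with $\gamma$ dominant. Steinberg's tensor product theorem [J, II.3.17] gives

$$L_0(\kappa+2\gamma)=L_0(\kappa)\otimes L_0(\gamma)^{(1)}.$$

By repeated use of (b), the modules $L(\kappa+2\gamma)$ and $L(\kappa+2\gamma')$ are linked up to parity whenever $L_0(\gamma')$ is a composition factor of some $L_0(\gamma)\otimes V^{\otimes l}$.

Choose $m\ge0$ so that $\gamma'=\gamma+m\delta$ is a partition. Since $\det$ is a quotient of $V^{\otimes n}$, the module $L_0(\gamma')$ occurs in $L_0(\gamma)\otimes V^{\otimes nm}$. It also occurs in $L_0(0)\otimes V^{\otimes|\gamma'|}$, because $\gamma'$ is the highest weight of a tensor product of exterior powers of $V$.

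So every simple module with $\nu=v$ is linked to $L(\kappa)$ or to $\Pi L(\kappa)$. The residue modulo $4$ determines which, and this gives the required link.

*The number of blocks.* Every value $\nu\in\{0,\dots,n\}$ occurs, and $|\lambda|\equiv\nu(\lambda)+N\pmod2$. For each value of $\nu$, exactly two residues $|\lambda|+2s\bmod4$ therefore occur, and $\Pi$ exchanges them. Hence there are $2(n+1)$ blocks. ∎
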